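\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{{\rm Pf}\,}
\newcommand{\im}{{\rm im}\,}
\newcommand{\cV}{{\cal V}}
\newcommand{\cM}{{\cal M}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Calculable Supersymmetry Breaking in the\\[2mm]
$SU(n)\times SU(m)\times U(1)$ Models}

\vspace{1.5cm}
{\bf Abstract}
\end{center}
We show that every $SU(n)\times SU(m)\times U(1)$ model obtained by
decomposing an odd $SU(n+m)$ theory with an antisymmetric tensor has a
weakly coupled supersymmetry breaking vacuum when one Yukawa coupling is
small. This includes the models previously analyzed through confinement or
duality. For all $n$ and $m$ we derive the dynamical superpotential, obtain
the expectation values and the vacuum energy from one algebraic equation,
and prove local stability. We also give a necessary and sufficient
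condition for the Yukawa couplings to lift all flat directions.
\end{titlepage}

Models of dynamical supersymmetry breaking are of two kinds. In calculable
ones, such as the 3-2 model~\cite{ADS,BPR}, a small Yukawa coupling
balances a dynamical superpotential far above the strong scale. The K\"ahler
potential is then known and the vacuum can be found. In the others,
holomorphy and duality can exclude a supersymmetric vacuum, but they say
little about the vacuum that does exist.

The $n$-$m$-1 models, with gauge group $SU(n)\times SU(m)\times U(1)$,
$n>m$ and $n+m$ odd, have been thought to contain both kinds. For $m=1,2$
the larger group generates a superpotential in the absence of Yukawa
couplings~\cite{DNNS,PT}. For $m\geq3$ it does not. The $n$-3-1 models were
studied using confinement~\cite{CRS,Chou}, and Ref.~\cite{CRS} concluded
that they have no perturbative limit. Cs\'aki, Randall, Skiba and
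Leigh~\cite{CRSL} established supersymmetry breaking in the $n$-4-1 and
$n$-5-1 models using confinement and duality, and argued that it extends to
all $n$ and $m$. Leigh, Randall and Rattazzi~\cite{LRR} showed this for
generic couplings, again by duality. They gave necessary conditions and
sufficient conditions for the absence of flat directions, and left the exact
condition open. To our knowledge no vacuum has been computed for any
$m\geq3$.

In this paper we show that all of these models have a calculable vacuum.
One Yukawa coupling $y$ is taken small while the others are held fixed.
Along a baryonic direction lifted by $y$, the group $SU(n)$ breaks to
$Sp(n-m-1)$, and the remaining Yukawa couplings give mass to all of its
charged matter. (Here $Sp(2)=SU(2)$.) Gaugino condensation, or an instanton
if $n=m+1$, then drives the fields to large values. We find a stable minimum
with energy
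\[
V\propto y^{(2n+4)/(2n-m+3)}\Lambda^4 ,
\]
where $\Lambda$ is the $SU(n)$ scale, and we compute the coefficient. The
method is that of Ref.~\cite{ADS}. Yukawa masses at large field values were
used in Ref.~\cite{Shirman} to study runaway behavior, including along a
different direction in the $n$-4-1 models. The baryonic direction and the
hierarchy of couplings are what is new here.

We need no duality. The dynamical input is
holomorphy~\cite{Seiberg} and the known superpotential of a symplectic
group with one flavor. We first settle the question of flat directions,
then derive the superpotential, and finally construct the vacuum. Our
stability result is local, and we explain at the end what is and is not
shown about the absolute ground state.

The field content is
\begin{equation}
A(\wedge^2,1)_{2m},\quad a(1,\wedge^2)_{-2n},\quad T(n,m)_{m-n},\quad
F_I(\bar n,1)_{-m},\quad Q_I(1,\bar m)_{n},
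\end{equation}
with $f=n+m-4\geq1$ values of the flavor index. We treat all fields as
matrices, with $F_I$ and $Q_I$ the columns of $F$ and $Q$. There is no
Fayet--Iliopoulos term. The tree-level superpotential is
\begin{equation}\label{tree}
W_{tree}=\tfrac12 g^{IJ}F_I^TAF_J+\tfrac12 h^{IJ}Q_I^TaQ_J
+\delta^{IJ}F_I^TTQ_J ,
\end{equation}
where $g$ and $h$ are antisymmetric. Let
$H=(\delta^{-1})^Th\,\delta^{-1}g$. We will prove the following criterion.

{\it For $m\geq2$ there are no flat directions if and only if $\delta$ is
invertible, $g$ and $h$ have rank $f-1$, every nonzero eigenvalue of $H$
has algebraic multiplicity two, and the eigenvalue zero has multiplicity
one or three. For $m=1$ the conditions are those on $\delta$ and $g$.}

Recall that a flat direction exists exactly when some solution of the
$F$-term equations has a nonzero holomorphic gauge invariant~\cite{LT}.
The rank conditions are known to be necessary~\cite{LRR}. We may therefore
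assume them, and redefine $Q$ so that $\delta=1$ and $H=hg$. The $F$-term
equations are
\begin{equation}\label{Fterms}
FgF^T=0,\quad QhQ^T=0,\quad FQ^T=0,\quad TQ=AFg,\quad T^TF=aQh .
\end{equation}
As in Ref.~\cite{LRR}, they imply that the cubic invariants $X=F^TAF$,
$Y=Q^TaQ$ and $M=F^TTQ$ satisfy
\begin{equation}\label{XY}
M=Xg=hY,\qquad XY=0 .
\end{equation}
To write the $D$-terms, define
\[
\hat A=\begin{pmatrix}A&0\\0&a\end{pmatrix},\qquad
\hat T=\begin{pmatrix}0&T\\-T^T&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}F&0\\0&Q\end{pmatrix}.
\]
The $D$-terms vanish when, for some real number $c$,
\begin{equation}\label{Dterms}
{\cal D}\equiv\hat A\hat A^\dagger+\hat T\hat T^\dagger-\Phi^*\Phi^T=c ,
\quad\mbox{or equivalently}\quad
\hat A^\dagger\hat A+\hat T^\dagger\hat T-\Phi\Phi^\dagger=c .
\end{equation}
Three facts about this equation will be used twice.

(a) {\it If $FgF^T=0$, then $c\geq0$.} For $c<0$ the matrix $F$ would have
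rank $n$. But its rows span an isotropic subspace for $g$, whose dimension
is at most $(f+1)/2<n$.

(b) {\it If $c=0$ and $X=Y=M=0$, all fields vanish.} Indeed, $\hat A$ and
$\hat T$ then vanish on the orthogonal complement of $\im\Phi$. They are
antisymmetric and $\Phi^T\hat A\Phi=\Phi^T\hat T\Phi=0$, so they are zero.
Hence $\Phi=0$.

(c) {\it If a subspace $K_0\supset\im\Phi$ obeys
$\hat TK_0\subset\hat AK_0$, then $c\leq0$.} The proof combines Kronecker's
construction for singular pencils with a trace argument familiar from
quivers~\cite{King}. The antisymmetric matrix $\hat A+\tau\hat T$ has odd
size, so it has a polynomial null vector $\sum_j\xi_j\tau^j$ with
$\xi_0\neq0$. The coefficients satisfy $\hat A\xi_0=0$ and
$\hat T\xi_j=-\hat A\xi_{j+1}$. Let $K$ be the span of $K_0$ and the
$\xi_j$, and let $L=\hat AK$. Then $\hat TK\subset L$, and $\dim L<\dim K$
because $\hat A\xi_0=0$. Trace the two forms of Eq.~(\ref{Dterms}) with the
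orthogonal projectors $P_L$ and $P_K$. This gives
\begin{align*}
c\dim L&=|P_L\hat A|^2+|P_L\hat T|^2-|P_L\Phi^*|^2\\
&\geq|\hat AP_K|^2+|\hat TP_K|^2-|\Phi|^2=c\dim K ,
\end{align*}
so $c\leq0$.

The last two equations in (\ref{Fterms}) show that (c) applies with
$K_0=\im\Phi$. Thus $c=0$ on every flat direction, and by (b) the cubic
invariants cannot all vanish. This disposes of all baryons at once. For
$m=1$ we have $Y=0$ and $Xg=0$. The kernel of $g$ is a line, so $X=0$ and
the criterion follows.

For $m\geq2$, Eq.~(\ref{XY}) and its transpose give $HX=XH^T$ and
$H^TY=YH$. The matrices $h$ and $g$ obey the same relations. All four are
therefore block diagonal with respect to the generalized eigenspaces of
$H$. On a two-dimensional block with nonzero eigenvalue, $X$ and $Y$ are
proportional multiples of $\epsilon_{IJ}$, and $XY=0$ makes both vanish. On
a one-dimensional block they vanish by antisymmetry. On a three-dimensional
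nilpotent block we represent antisymmetric matrices by vectors. Here
$\vec g,\vec h\neq0$, and ${\rm tr}\,H=0$ gives $\vec g\cdot\vec h=0$. The
equation $Xg=hY$ becomes $\vec g\,\vec X^T=\vec Y\vec h^T$, so
$\vec X=\lambda\vec h$ and $\vec Y=\lambda\vec g$. Then
$XY=\lambda^2\vec g\,\vec h^T$ forces $\lambda=0$. The criterion is
therefore sufficient.

For necessity, note that a solution of Eq.~(\ref{XY}) with $X$ and $Y$ of
rank two lifts to a solution of Eq.~(\ref{Fterms}). Factor $X=F^TAF$ and
$Y=Q^TaQ$ using two colors of each group, and define $T$ on those colors by
$M=F^TTQ$. The equations (\ref{Fterms}) then follow from Eq.~(\ref{XY}) and
its consequences $XgX=YhY=0$. We construct such a solution whenever a
multiplicity is too large.

Suppose that $z\neq0$ has multiplicity greater than two. On its generalized
eigenspace $g$ is invertible and $g(H-z)$ is antisymmetric, so
$\ker(H-z)$ has even dimension. This kernel contains a $g$-isotropic plane.
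That is clear in dimension four or more. In dimension two it holds because
otherwise the $g$-orthogonal complement of the kernel in the generalized
eigenspace would be a nonzero invariant subspace with no eigenvector. If
$u,u'$ span the plane, then $X=u\wedge u'$ and $Y=gXg/z$ solve
Eq.~(\ref{XY}).

For the eigenvalue zero, let $u_0$ and $w_0$ span the kernels of $g$ and
$h$. If $w_0\cdot u_0\neq0$, then $\ker H$ is spanned by $u_0\notin\im H$,
and zero is simple. Otherwise we can solve $gu_1=w_0$ and $hw_1=u_0$. The
pair $u_0,u_1$ spans $\ker H$, the pair $w_0,w_1$ spans $\ker H^T$, and all
$w_i\cdot u_j$ vanish except possibly $w_1\cdot u_1$. If this product is
nonzero, solve $gu_2=w_1$. Then $Hu_2=u_0$ and
$w_0\cdot u_2=-w_1\cdot u_1\neq0$. Hence $\ker H^2$ is spanned by
$u_0,u_1,u_2$ and meets $\im H$ only along $u_0$, so the multiplicity is
three. A larger multiplicity therefore requires $w_1\cdot u_1=0$, and then
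$X=u_0\wedge u_1$, $Y=w_0\wedge w_1$ solve Eq.~(\ref{XY}). This completes
the proof.

The criterion explains the shifted flavor indices of Ref.~\cite{CRSL}. With
the shift, $H$ annihilates one flavor and cyclically permutes the remaining
even and odd flavors separately. Its nonzero eigenvalues are roots of
unity, each occurring twice. That superpotential thus lifts all flat
directions for every $n$ and $m$.

We now turn to the dynamics. As in Ref.~\cite{CRSL}, we let one flavor
appear only in the coupling to $T$, and we label it $0$:
\begin{equation}\label{split}
W_{tree}=W_0+y\,F_0^TTQ_0 .
\end{equation}
Here $W_0$ is Eq.~(\ref{tree}) for the flavors $I=1,\ldots,f-1$. From now on
$g,h,\delta$ are invertible matrices of size $f-1$, and all eigenvalues of
$H$ have multiplicity two. (For $m=1$, $h$ drops out of $W_0$ and we choose
it to satisfy this condition. For $f=1$ we set $\Pf g=1$.) It is convenient
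to define
\begin{equation}
p=\frac{n-m+1}{2},\qquad s=\frac{n+m-1}{2},\qquad b=2n-m+3=3p+s+2 ,
\end{equation}
where $b$ is the one-loop coefficient of $SU(n)$.

Regard $A$ as a two-vector and let $T_1,\ldots,T_m$ be the columns of $T$.
The relevant gauge invariant is the baryon
\begin{equation}
B=\frac{(AF_0)\wedge T_1\wedge\cdots\wedge T_m\wedge A^{p-1}}{(p-1)!}
\equiv v_B\cdot AF_0 ,
\end{equation}
which has degree $s+2$. The vector $v_B$ defined by this equation satisfies
$T^Tv_B=0$.

Suppose $B\neq0$. Then $T$ has rank $m$. On $\ker T^T$, which has dimension
$2p-1$, the form $A$ has the single null direction $v_B$, and this
direction pairs with $F_0$. Label the $SU(n)$ colors by $*$, $1$,
$i=2,\ldots,m$ and $2p-2$ indices $J$. Label the $SU(m)$ colors by $1'$ and
$i'$. By linear changes of basis, the only nonzero components of $A,T,F_0$
can be made
\begin{equation}\label{normal}
T^{11'},\quad T^{ii'},\quad F_{0,1},\quad A^{*1},\quad A^{JJ'},\quad
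A_\perp^{ij},
\end{equation}
with $A^{JJ'}$ nondegenerate and $T^{ii'}$ diagonal. The unbroken subgroup
of $SU(n)$ is $Sp(2p-2)$. Its antisymmetric tensor and the $2m+2$
fundamentals in $A,T,F_0$ are eaten. The $f-1$ fundamentals in the $F_I$
get mass from $g^{IJ}A^{JJ'}$. No charged matter remains, however large $m$
is.

Symmetries fix the resulting superpotential. We treat $g$ and the $SU(n)$
mass parameters $\delta Q$ and $yQ_0$ as spurions. At weak coupling, each
term is a power of the gaugino condensate (of the instanton factor if
$p=1$). It is therefore proportional to $\Lambda^{bl}$ with
$l=1/p,2/p,\ldots$. It is regular at $F_I=Q=0$, since no charged state
becomes massless there. Let it have degree $\alpha$ in $g$ and degrees
$\beta_1,\beta_2,\beta_3\geq0$ in $\delta Q$, $yQ_0$ and the $F_I$. The
number of $F_I$, and the $R$-symmetry under which $A,T,F$ are neutral,
require
\[
l(f-1)-2\alpha-\beta_1+\beta_3=0,\qquad
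l(6-2m)+2(\alpha+\beta_1+\beta_2)=2 .
\]
Their sum is
\begin{equation}
2pl+\beta_1+2\beta_2+\beta_3=2 .
\end{equation}
Thus $l=1/p$ and all $\beta_i=0$. By $SU(f-1)$ invariance the couplings
enter only through $\Lambda^b\Pf g$. This product carries $A$ number $p$
and $F_0$ number one, and it transforms as a determinant under $U(m)$. So
does $B$. The ratio $BW_{dyn}^p/(\Lambda^b\Pf g)$ is therefore an invariant
holomorphic function on $B\neq0$. It is constant, because rescalings send
$A_\perp$ in Eq.~(\ref{normal}) to zero and the other entries to standard
values.

To see that the constant is not zero, take $T^{11'}$ and $F_{0,1}$ much
smaller than the other entries. Then $SU(n)$ first breaks to $Sp(2p)$ with
one light flavor, $T_1$ and $F_0$. For every $p\geq1$ this theory generates
$W\propto(\Lambda_L^{3p+2}/T_1\cdot F_0)^{1/p}$ with a nonzero
coefficient~\cite{ADS84,IP}. Scale matching gives
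$\Lambda_L^{3p+2}\propto\Lambda^b\Pf g/(A^pT^{m-1})$, so the denominator
becomes $B$. Absorbing a constant in $\Lambda$, we conclude that
\begin{equation}\label{Wdyn}
W_{dyn}=p\left(\frac{\Lambda^b\,\Pf g}{B}\right)^{1/p}.
\end{equation}
For the 3-2 and 4-1 models this is the known result~\cite{ADS,DNNS,PT}. For
$m\geq3$ it is a superpotential which exists only because $g\neq0$.

To analyze the potential, remove the phases of the couplings and write the
fields as $\rho x$, where
\begin{equation}\label{rho}
\rho^{\,b}=\Lambda^b\,\Pf g\;y^{-p}.
\end{equation}
Then $W=\rho^3(W_0+yU)$, with
\[
U=F_0^TTQ_0+pw,\qquad w=B^{-1/p},
\]
and all $p$ branches of $w$ are included. The potential is
\begin{equation}\label{pot}
V=y^2\rho^4\,\cV,\qquad
\cV=|y^{-1}\partial W_0+\partial U|^2+y^{-2}V_D .
\end{equation}
Equation (\ref{rho}) shows why the calculable regime is easy to miss. If all
Yukawa couplings are scaled by $\epsilon$, then
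$\rho^b\propto\epsilon^{m-3}$, which is large only for $m\leq2$. If only
$y$ is small, $\rho\gg\Lambda$ for every $m$.

We therefore take $y\to0$ with $g,h,\delta$ fixed and perturbative at the
scale $\rho$. The $SU(n)$ coupling at this scale falls only
logarithmically. As in the 3-2 model, the other gauge couplings are taken
much larger than $y$, but weak enough that their nonperturbative effects
are negligible. The approximation is controlled in the region
\[
R_\eta=\{\,x:\ |B|\geq\eta|x|^{s+2}\,\},
\]
with $\eta>0$ fixed and $|x|$ not small. There the $Sp(2p-2)$ scale is of
order $y^{1/3}\rho$. This is far below the masses of its charged matter and
far above the supersymmetry breaking scale $y^{1/2}\rho$. The K\"ahler
potential is canonical up to loop corrections and terms of relative order
$y^{2/3}$.

We must check that the minimum does not run off to infinity or to the edge
of $R_\eta$. The criterion above is not enough for this, since $W_0$ alone
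has flat directions and $\partial W_{dyn}$ can cancel tree-level $F$-terms.
Let $\cM$ be the set of $D$-flat critical points of $W_0$. We claim that
there is a $\kappa>0$ such that
\begin{equation}\label{kappa}
|T^TF_0|^2+|TQ_0-Av|^2\geq\kappa|x|^4
\qquad\mbox{for all }x\in\cM,\ v\in\ker T^T .
\end{equation}

If not, there is a sequence with $|x|=1$ along which the left side tends to
zero. Pass to a limit point in $\cM$. There $T^TF_0=0$. On $\cM$ we have
$AF_I\in\im T$ for $I\geq1$, so $F_I^TAv=0$ along the sequence, and
$F_I^TTQ_0=0$ in the limit. Contracting the last two equations of
(\ref{Fterms}) with $F_0$ and $Q_0$ now shows that all cubic invariants
with a flavor index $0$ vanish. The others vanish by the argument for
two-dimensional blocks. By (a), $c\geq0$. If $v$ has a bounded subsequence,
the limit obeys $TQ_0=Av$ and $T^Tv=0$. Then (c) applies with $K_0$ spanned
by $\im\Phi$ and $(v,0)$, and $c\leq0$. If $v$ is unbounded, a limit of
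$v/|v|$ is annihilated by both $A$ and $T^T$, and Eq.~(\ref{Dterms}) gives
$c\leq0$ directly. In either case $c=0$, and (b) contradicts $|x|=1$. This
proves Eq.~(\ref{kappa}).

Since $W_0$ does not contain $F_0$ or $Q_0$, we have
\[
\cV\geq|\partial_{Q_0}U|^2+|\partial_{F_0}U|^2=|T^TF_0|^2+|TQ_0-Av|^2,
\qquad v=-wv_B/B .
\]
In addition $Q_0\cdot\partial_{Q_0}U-F_0\cdot\partial_{F_0}U=w$, so
\begin{equation}\label{lower}
\cV\geq|B|^{-2/p}|x|^{-2}>0 .
\end{equation}
Consider points of $R_\eta$ with $\cV\leq C$ as $y\to0$. By
Eq.~(\ref{lower}), $|x|$ is bounded below, so $|\partial U|/|x|^2$ and
$|v|/|x|$ are bounded. Equation (\ref{pot}) then shows that every limit of
$x/|x|$ lies in $\cM$, and Eq.~(\ref{kappa}) gives
$|x|^4\leq C/\kappa+o(1)$. Inserting this in Eq.~(\ref{lower}), we find
\begin{equation}\label{wall}
C\geq\kappa^{(p+s+2)/b}\left(\frac{|x|^{s+2}}{|B|}\right)^{4/b}(1-o(1)) .
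\end{equation}
On the boundary of $R_\eta$ the right side grows like $\eta^{-4/b}$, with a
coefficient independent of $\eta$. At a fixed point of $\cM$ with $B\neq0$,
such as the one given below, $\cV$ is independent of $y$. Hence for small
$\eta$, and then small $y$, {\it the lowest point of $R_\eta$ is an
interior minimum with fields of order $\rho$ and nonzero energy of order
$y^2\rho^4$.} Supersymmetry is broken at weak coupling in every $n$-$m$-1
model.

We can go further and find a vacuum explicitly. In the basis of
Eq.~(\ref{normal}), take
\begin{equation}\label{vev}
T^{11'}=F_{0,1}=\phi,\qquad Q_{0,1'}=r\phi,\qquad
A^{*1}=T^{ii'}=t,\qquad A^{JJ'}=t\,{\cal J}^{JJ'},
\end{equation}
where ${\cal J}$ is the standard symplectic form, and set all other
components to zero. This lies in $\cM$ if $t^2=k\phi^2$ with $k=1-r^2$. It
leaves $Sp(2p-2)\times U(m-1)$ unbroken. There are $s$ independent entries
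of size $t$, and $B=t^s\phi^2$ for a suitable orientation. The potential is
lowest when the two terms of $U$ have the same phase, and their common
phase is the $R$-axion. We can thus take $r\geq0$ and $w=\omega\phi^3>0$.
Then
\begin{equation}\label{two}
\cV=\phi^4E,\qquad E=1+2(\omega-r)^2+\frac{s\omega^2}{k},\qquad
\phi^{\,b}=\omega^{-p}k^{-s/2}.
\end{equation}

This function diverges as $\omega\to0$, $\omega\to\infty$ or $r\to1$, and
it decreases with $r$ at $r=0$. Its minimum is therefore interior. Write
$\omega=(1+\gamma)r$ and $\nu=\gamma r^2$. The stationarity conditions are
\begin{equation}\label{stat}
\frac{2pE}{b}=2(1+\gamma)\nu+\frac{s\omega^2}{k},\qquad
\gamma k=\frac{sE}{b}+\frac{s\omega^2}{2k}.
\end{equation}
The second shows that $\gamma>0$. Using $p+s=n$ and $b-2p=n+2$, they reduce
to
\begin{equation}\label{gamma}
E=\frac{b(1-2\nu)}{n+2},\qquad
\gamma=\frac{n}{n+2}\,\frac{1-2\nu}{1+\nu}<1,
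\end{equation}
and one equation for $\nu$,
\begin{equation}\label{nu}
\frac{s(1+\gamma)^2\nu}{\gamma-\nu}+2(1+\gamma)\nu=\frac{2p(1-2\nu)}{n+2}.
\end{equation}
On the range $0<\nu<\gamma$ the left side increases from zero to infinity
and the right side decreases, so the root is unique. We call the resulting
configuration $x_*$. Its energy is
\begin{equation}\label{energy}
V_*=\frac{b(1-2\nu)}{n+2}
\left(\frac{\Lambda^b\,\Pf g}{\omega^{p}k^{s/2}}\right)^{4/b}y^{(2n+4)/b}.
\end{equation}
For example, the power of $y$ is $3/2$ in the 4-3-1 model, $14/9$ in the
5-4-1 model and $8/5$ in the 6-5-1 model.

It remains to prove that $x_*$ is stable in all other directions. We first
describe the critical set $Z$ of $W_0$ near $x_*$. Write
$W_0=\frac12\Psi^T{\sf m}\Psi$, where $\Psi=(F_I,Q_I)_{I\geq1}$ and
${\sf m}$ is linear in $A,a,T$. At $x_*$ the kernel of ${\sf m}$ has
dimension $f-1$. It consists of the components $F_{I,*}$ and $Q_{I,1'}$,
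subject to
\begin{equation}\label{chi}
A^{*1}F_{*}=T^{11'}g^{-1}\delta\,Q_{1'} .
\end{equation}
This dimension cannot drop nearby. To see this, set $\delta=1$ and let
$Hu=zu$. Choose a null vector $(\xi,\xi')$ of $\hat A+\tau\hat T$ at
$\tau^2=-1/z$. Then $F=\xi u^T$, $Q=\tau\xi'(gu)^T$ lies in
$\ker{\sf m}$, and the $f-1$ eigenvectors of $H$ give independent
solutions.

The kernel thus has constant dimension near $x_*$. Differentiating
${\sf m}\Psi=0$ gives $\Psi^T(d{\sf m})\Psi=0$, so $Z$ is just the smooth
bundle of these kernels, and the Hessian of $W_0$ is nondegenerate normal
to $Z$. A nearby point with bounded $\cV$ lies within $O(y)$ of $Z$, where
the tangential derivatives of $W_0$ are $O(y^2)$. As $y\to0$, the potential
is therefore bounded below by
\[
\cV_0=|\partial U|^2_{\,\rm tangent\ to\ Z},
\]
evaluated on the $D$-flat part of $Z$. At $x_*$ we have $\cV=\cV_0$
exactly. If the symmetry orbit of $x_*$ is a strict local minimum of
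$\cV_0$, then the minimum of $\cV$ over a small neighborhood of this orbit
converges to it and is a true local minimum.

We impose $D$-flatness by adding ${\rm tr}(d\,{\cal D})$ to $\cV_0$, with
$d$ diagonal and traceless. Each field component then acquires a mass
squared equal to the sum of the $d$'s of its upper color indices minus
those of its lower ones. Stationarity in $Q_{0,1'}$ gives
$-d_{1'}=2\gamma\phi^2$. By symmetry, the two entries of size $\phi$ have
equal masses, and the $s$ entries of size $t$ have a common mass squared
$\sigma$. Gauge invariance of $F_0^TTQ_0$ and of $B$ now fixes
\begin{equation}\label{d}
\begin{gathered}
s\sigma=2\gamma\phi^2,\qquad d_{1'}=-s\sigma,\qquad d_1=\tfrac12s\sigma,\\
d_*=(1-\tfrac12s)\sigma,\qquad d_J=\tfrac12\sigma,\qquad
d_i+d_{i'}=\sigma .
\end{gathered}
\end{equation}
The difference $d_i-d_{i'}$ multiplies an unbroken generator and will drop
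out.

The directions tangent to $Z$ and orthogonal to the complexified gauge
orbit are the two complex moduli of Eq.~(\ref{vev}) and the fields in
Table~\ref{table}. None is charged under $Sp(2p-2)$. The only one that
needs explanation is $\zeta$. Among the fundamentals of $U(m-1)$, the
component $A^{1i}$ is eaten, and the gauge directions in
$(A^{*i},T^{i1'},Q_{0,i'})$ are $(t,\phi,0)$ and $(0,t,-r\phi)$. What
remains is
\[
(A^{*i},T^{i1'},Q_{0,i'})=(-r,\;r\sqrt k,\;k)\,\zeta^i .
\]
The antifundamentals $T^{*i'}$, $T^{1i'}$ and $F_{0,i}$ are all eaten.

\begin{table}
\[
\begin{array}{c|c|l}
\mbox{field}&U(m-1)&\mbox{coefficient of }|\mbox{field}|^2\\ \hline
A_\perp^{ij}&\wedge^2&2d_i\\
a_\perp^{i'j'}&\overline{\wedge^2}&2d_{i'}\\
\zeta^i&m-1&m_\zeta^2\\
a_1=a^{1'i'}&\overline{m-1}&m_a^2=d_{1'}+d_{i'}\\
\chi_I&1&m_\chi^2
\end{array}
\]
\caption{The light fields transverse to the family of Eq.~(\ref{vev}). The
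$\chi_I$ are the $f-1$ solutions of Eq.~(\ref{chi}).\label{table}}
\end{table}

These fields do not mix at quadratic order. The charged ones could mix only
through terms of $U$, which does not contain $a$. They must obey the
$U(m-1)$ $D$-term equation
\[
A_\perp A_\perp^\dagger+\zeta\zeta^\dagger
=(a_\perp a_\perp^\dagger+a_1a_1^\dagger)^* .
\]
The nonzero eigenvalues of $A_\perp A_\perp^\dagger$ come in equal pairs.
By interlacing, adding a positive matrix of rank one leaves the second
eigenvalue of each pair unchanged. The same holds on the right side.
Therefore $A_\perp$ and $a_\perp$ have the same singular values, and
$|\zeta|=|a_1|$. The antisymmetric tensors thus contribute
$2\sigma\sum_{i<j}|A_\perp^{ij}|^2$, which is positive. For the
fundamentals we need only $m_\zeta^2+m_a^2>0$.

The terms of $U$ which involve $\zeta$ at quadratic order are
\begin{align*}
&F_{0,i}\Big(r\phi\,T^{i1'}+t\,Q_{0,i'}-\frac{w}{t\phi}A^{*i}\Big)
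+T^{1i'}\Big(\phi\,Q_{0,i'}+\frac{w}{t\phi}T^{i1'}\Big)\\
&\qquad=(1+\nu)\,\phi\,\zeta^i\Big(\frac{F_{0,i}}{\sqrt k}+T^{1i'}\Big).
\end{align*}
The multipliers contribute
$r^2(d_*+d_i)+kr^2(d_i+d_{1'})-k^2d_{i'}$ to $m_\zeta^2$. Using
Eq.~(\ref{d}), we obtain
\begin{align}
m_\zeta^2+m_a^2&=\Big(1+\frac1k\Big)(1+\nu)^2\phi^2
+\sigma\Big[r^2\Big(1-\frac s2\Big)-s(1+kr^2)+1-k^2\Big]\label{zeta}\\
&\geq(2+4\nu)\phi^2-2\gamma\Big(1+\frac32r^2\Big)\phi^2
=(2-2\gamma+\nu)\phi^2 .\nonumber
\end{align}
This is positive because $\gamma<1$.

The fields $\chi_I$ exist only when $s\geq3$. In a singular value basis of
$g^{-1}\delta$, Eq.~(\ref{chi}) reads $F_*=\chi\sin\theta$,
$Q_{1'}=\chi\cos\theta$, with one angle for each flavor. When $\chi\neq0$,
the gradient of $U$ has a component normal to $Z$, which must be subtracted
in $\cV_0$. The normal is the gradient of the constraint (\ref{chi}), and
the magnitude of this component is $|\chi\,\Delta\sin\theta\cos\theta|$,
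where
\[
\Delta=\frac1\phi\frac{\partial U}{\partial T^{11'}}
-\frac1t\frac{\partial U}{\partial A^{*1}}=\frac{r(1+\nu)\phi}{k}.
\]
Adding the multipliers, we find
\begin{equation}
m_\chi^2=s\sigma\cos^2\theta+\Big(\frac s2-1\Big)\sigma\sin^2\theta
-\Delta^2\sin^2\theta\cos^2\theta .
\end{equation}
The second equation of (\ref{stat}) gives
$s\sigma>s\omega^2\phi^2/k^2>\Delta^2$. Hence $m_\chi^2>0$ for every
$\theta$.

By continuity the transverse quadratic form stays positive at nearby points
of the family (\ref{vev}). There are no linear terms in the transverse
fields, by $U(m-1)$ invariance and the symmetry $\Psi\to-\Psi$. Within the
family, $x_*$ is the unique minimum up to the $R$-symmetry. We conclude
that {\it for every $n>m$ and all admissible $g,h,\delta$, the theory at
small $y$ has a stable vacuum whose expectation values and energy approach
those of Eqs.~(\ref{vev})--(\ref{energy}).} Corrections which vanish
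relative to $\rho$ as $y\to0$ may break $U(m-1)$ further, but they do not
change the leading energy.

As a check, consider $n=3$, $m=2$. Equation (\ref{nu}) gives
$\nu\approx0.0304$ and $\gamma\approx0.547$. In the normalization
$W_{dyn}=2\Lambda^7/B$ of Ref.~\cite{BPR}, and in units with $y=\Lambda=1$,
we get $F_0^TTQ_0\approx0.50$, $B\approx2.58$ and $V_*\approx3.59$. These
are the values found there by numerical minimization. Equation (\ref{zeta})
gives $1.34$ for the mass of the charged scalar, compared with their
$1.35$.

Two questions remain open. First, we have not shown that $x_*$ is the
lowest minimum in $R_\eta$. We have shown that the lowest one is also
weakly coupled, with the same powers of $y$. Second, our analysis does not
cover fields of order $\Lambda$ or the immediate vicinity of $B=0$. For
generic couplings the duality argument of Ref.~\cite{LRR} excludes
supersymmetric vacua there, and Eq.~(\ref{wall}) shows that the potential
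rises as these regions are approached. We therefore expect the ground state
to be weakly coupled, but we have not computed the energy in the strongly
coupled regions.

The mechanism found here is the same whether the gauge groups, taken
separately and without Yukawa couplings, would be confining, conformal or
free. The coupling $g$ removes the flavors that would prevent a dynamical
superpotential, the coupling $y$ stops the resulting runaway, and
$SU(m)\times U(1)$ serves only to lift flat directions. The whole
$n$-$m$-1 family is thus a calculable generalization of the 3-2 and 4-1
models. Other theories now understood through duality may also become
calculable once their Yukawa couplings are allowed to be unequal.

\end{document}
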